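\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{problem}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sub}{\subseteq}

\begin{document}
\title{Disjoint copies of infinite graphs:\\ the limits of Halin type results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise the ubiquitous graphs among the connected graphs of bounded degree without local cutvertices, and the edge-ubiquitous graphs among those that are locally $3$-connected.
We also show that the double ray is the only infinite connected locally finite vertex-transitive graph with either property.
\end{abstract}

\section{Introduction}
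Call a graph $H$ \emph{ubiquitous} if every graph that includes $k$ vertex-disjoint copies of $H$ for each $k\in\N$ includes infinitely many such copies, and \emph{edge-ubiquitous} if the same holds for edge-disjoint copies.
Copies are always subgraphs.
Halin proved that the ray and the double ray are ubiquitous~\cite{halin65,halin70}, and raised the question for other graphs~\cite{halin75}.
Counterexamples were soon found by Lake, Woodall and Andreae~\cite{lake,woodall,andreae77}.
Bowler, Carmesin and Pott proved that the double ray is edge-ubiquitous, and asked which other graphs are~\cite{BCP}.

An infinite graph can be ubiquitous for a trivial reason: if it includes two disjoint copies of itself, then a single copy already includes infinitely many.
We show that for well-connected graphs of bounded degree there is no other reason.

Say that $H$ is \emph{locally $k$-connected} if there is an $r\in\N$ with the following property.
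Whenever $S$ is a set of fewer than $k$ vertices and $v\in S$, all neighbours of $v$ outside $S$ lie in one component of $B(v,r)-S$, where $B(v,r)$ is the subgraph induced by the ball of radius $r$ about $v$.
For $k=2$ this is, up to the choice of $r$, the absence of local cutvertices in the sense of Carmesin~\cite{local}.

\begin{theo}\label{main}
Let $H$ be an infinite connected graph of bounded degree.
\begin{enumerate}[\rm(i)]
\item If $H$ is locally $2$-connected, then it is ubiquitous if and only if it includes two vertex-disjoint copies of itself.
\item If $H$ is locally $3$-connected, then it is edge-ubiquitous if and only if it includes two edge-disjoint copies of itself.
\end{enumerate}
\end{theo}

Nothing is assumed about the ends, the growth or the symmetries of~$H$.
For example, the Cartesian product of the rooted binary tree with $K_2$ is ubiquitous, while that of the $3$-regular tree with $K_2$ is not.
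The ubiquity of the double ray shows that some connectivity is needed.
Among the vertex-transitive graphs, however, it is the only exception.

\begin{theo}\label{transitive}
The double ray is the only infinite connected locally finite vertex-transitive graph that is ubiquitous. It is also the only one that is edge-ubiquitous.
\end{theo}

The counterexamples cited above concern particular graphs.
From them I take the basic idea of gluing together larger and larger families of disjoint copies so that copies from different families meet.
For an arbitrary $H$ this runs into two difficulties.
A copy of $H$ may contain smaller copies that dodge the places where we glue.
And if we glue along sets too large to be dodged, a copy may change from one family to another, which is the very phenomenon that makes Halin's Theorem true.

Most later work has weakened the subgraph relation or added directions.
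Andreae's conjecture that connected locally finite graphs are ubiquitous with respect to minors~\cite{andreae02} is known for graphs of finite tree-width and some further classes~\cite{BEE}.
For digraphs, Gut, Krill and Reich decided which oriented rays are ubiquitous~\cite{GKR}, and the directed double ray was recently shown to be neither ubiquitous nor edge-ubiquitous~\cite{HH}.
The present paper makes no progress on Andreae's conjecture.
It also leaves the subgraph problem open for unbounded degrees and for most graphs with local cutvertices.

The plan is as follows.
We divide all connected graphs of bounded degree into `heavy' and `light' ones, according to whether the copies of $H$ in $H$ must fill a fixed proportion of certain finite sets.
Section~\ref{easy} contains two easy observations.
In Section~\ref{heavy} we treat heavy graphs by gluing along very sparse sets.
In Section~\ref{light} we treat light graphs, with no connectivity assumption.
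The central idea there is to glue along large sets in such a way that a copy can change family in one direction only.
Theorem~\ref{transitive} is proved in Section~\ref{regular}, and we end with an example and some open problems.

\section{Preliminaries}
Graphs are simple, and our notation follows~\cite{diestel}.
Throughout, $H$ is an infinite connected graph of maximum degree $\Delta<\infty$ with a root $o$.
We write $|v|$ for the distance of $v$ from $o$, and $B_n$ for the set of vertices $v$ with $|v|\le n$.
An \emph{embedding} is an injective homomorphism, so it does not increase distances.
A \emph{self-copy} is the image of an embedding of $H$ in $H$.

We prove the vertex version and the edge version of our results together.
An \emph{element} of a graph is a vertex in the first version and an edge in the second.
Two subgraphs \emph{clash} if they have a common element.

K\"onig's Infinity Lemma gives the following.

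\begin{rem}\label{compact}
Let $G$ be locally finite, let $F\sub V(G)$ be finite and let $r\in\N$.
Then there is $\rho\ge r$ such that every embedding of $H[B_\rho]$ in $G$ that maps $o$ into $F$ agrees on $B_r$ with an embedding of $H$ in~$G$.\qed
\end{rem}

\subsection{Tracks, layers and hosts}
Take disjoint copies $H_1,H_2,\ldots$ of $H$, which we call \emph{tracks}, and partition them into \emph{layers} so that the $n$th layer consists of $n$ tracks.
The vertex of $H_i$ corresponding to $v$ is denoted by $v^i$, and similarly for sets.
A \emph{host} is a graph obtained from the union of the tracks by identifying vertices, never two from the same layer, and merging parallel edges.
Every host has arbitrarily many vertex-disjoint copies of $H$.
Our task is therefore to find a host in which every family of pairwise non-clashing copies is finite.
We call such a host \emph{bad}.

\begin{defi}
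A sequence $(W_n)$ of finite nonempty sets of vertices, or of edges, is \emph{fleeing} if nothing lies in infinitely many $W_n$.
It \emph{catches} $H$ if there is $\varepsilon>0$ such that each self-copy contains at least $\varepsilon|W_n|$ members of $W_n$ for all but finitely many $n$.
We call $H$ \emph{heavy} if it is caught by a fleeing sequence of vertex sets, and \emph{light} otherwise.
\end{defi}

\section{Easy cases}\label{easy}

\begin{lem}\label{trivial}
If $H$ has two self-copies that do not clash, then every copy of $H$ includes infinitely many pairwise non-clashing copies.
\end{lem}
\begin{proof}
If $g(H)$ and $h(H)$ do not clash, then no two of the graphs $g^nh(H)$ with $n\in\N$ do.
\end{proof}

\begin{lem}\label{kernel}
If some finite set of vertices meets every self-copy, then $H$ is heavy.
\end{lem}
\begin{proof}
Let $S$ be a smallest such set and let $g,h$ be embeddings of $H$ in $H$.
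Since $gh(H)$ meets $S$, the graph $h(H)$ meets $g^{-1}(S)$.
As $h$ was arbitrary, $|g^{-1}(S)|\ge|S|$, so $S\sub g(H)$.
Hence the set $K$ of vertices that lie in all self-copies is nonempty.

If $v\in K$, then $v\in gh(H)$ for all $h$, so $g^{-1}(v)\in K$.
Suppose that $K$ is finite.
Then every $g$ permutes $K$, so it maps each of the finite balls about $K$ onto itself.
This gives $K=V(H)$, a contradiction.
So $K$ is infinite, and any sequence of distinct singletons from $K$ catches~$H$.
\end{proof}

\section{The `heavy' case}\label{heavy}
A set of elements is \emph{$r$-sparse} if any two of them are at distance more than $r$.
The preimage of an $r$-sparse set under an embedding of $H$ in $H$ is again $r$-sparse.

\begin{lem}\label{sparse}
If $H$ is heavy and $r\in\N$, then $H$ is caught by a sequence of disjoint finite nonempty sets of elements whose union is $r$-sparse.
\end{lem}
\begin{proof}
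Some fleeing sequence $(W_n)$ of sets of elements catches $H$, say with constant $\varepsilon$.
For vertices this is the definition.
For edges, replace each vertex set by the set of edges incident with it, which costs a factor of at most $2\Delta$ in the constant.

It is enough to catch $H$ by a fleeing sequence of $r$-sparse sets, since a suitable subsequence will then have the required form.
Suppose that this is impossible.
As the degrees are bounded, we can partition the elements of $H$ into $r$-sparse sets $V_1,\ldots,V_t$.
Starting with $g_0=\mathrm{id}$ and $N_0=\N$, we find embeddings $g_i$ of $H$ in $H$ and infinite sets $N_i\sub N_{i-1}$ such that
\[
|g_i(H)\cap W_n\cap V_j|<\frac{\varepsilon}{t}\,|W_n|\qquad\text{for all } j\le i\text{ and }n\in N_i.
\]
Given $g_{i-1}$, consider the $r$-sparse sets $Z_n=g_{i-1}^{-1}(W_n\cap V_i)$ with $n\in N_{i-1}$.
If infinitely many are empty, let $N_i$ be the set of their indices and put $g_i=g_{i-1}$.
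Otherwise the nonempty ones form a fleeing sequence, which does not catch $H$.
So there is an embedding $h$ with $|h(H)\cap Z_n|<\frac{\varepsilon}{t}|Z_n|$ for all $n$ in an infinite set $N_i\sub N_{i-1}$, and we put $g_i=g_{i-1}h$.

Now $g_t(H)$ contains fewer than $\varepsilon|W_n|$ members of $W_n$ for every $n\in N_t$, a contradiction.
\end{proof}

For the rest of this section $H$ is locally $2$-connected in the vertex version and locally $3$-connected in the edge version, with radius $r\ge1$.
In particular $H$ has no vertex of degree $1$.

\begin{lem}\label{straight}
Let $Z$ be an $r$-sparse set of elements of $H$.
For each $z\in Z$ choose finitely many tracks from distinct layers and identify their copies of $z$.
In the resulting host $\Gamma$, every copy of $H$ is included in a single track.
\end{lem}
\begin{proof}
Call the identified elements, and their vertices, \emph{glued}.
The natural projection of $\Gamma$ to $H$ is a homomorphism, so distinct glued elements are at distance more than $r$ in $\Gamma$.
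A connected subgraph of $\Gamma$ without glued vertices lies in a single track.

Let $\varphi\colon H\to\Gamma$ be an embedding.
We assign to each vertex $v$ of $H$ a track $t(v)$ containing $\varphi(v)$.
If $\varphi(v)$ is not glued there is only one choice.
Otherwise let $S$ be the preimage of the vertex set of the glued element at $\varphi(v)$.
The image of $B(v,r)-S$ has no glued vertex.
So by local connectivity all neighbours of $v$ outside $S$ are mapped into one track, which we take as $t(v)$.

Clearly $t(u)=t(v)$ for every edge $uv$ that is not mapped to a glued edge.
If $uv$ is mapped to a glued edge, let $w\ne u$ be a neighbour of $v$ and join $u$ to $w$ by a path in $B(v,r)-v$.
Neither $vw$ nor any edge of this path is mapped to a glued edge, so again $t(u)=t(w)=t(v)$.
Thus $t$ is constant, and its value includes $\varphi(H)$.
\end{proof}

\begin{lem}\label{heavy-lemma}
Under these connectivity assumptions, if $H$ is heavy then there is a bad host.
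\end{lem}
\begin{proof}
Let $(Z_n)$ be as in Lemma~\ref{sparse}, with constant $\varepsilon$, and fix $k>1/\varepsilon$.
Assign to each $n$ a set $\tau_n$ of $k$ tracks from distinct layers, using every such set infinitely often.
For each $z\in Z_n$ identify the copies of $z$ in the tracks of $\tau_n$.

Suppose that this host has infinitely many pairwise non-clashing copies of $H$.
By Lemma~\ref{straight} each is a self-copy of some track.
No track includes $k$ of them, since for large $n$ each would contain more than a $1/k$ fraction of $Z_n$.
So some $k$ of them lie in tracks from distinct layers, and these tracks form the set $\tau_n$ for infinitely many $n$.
For large such $n$, each of the $k$ copies contains more than a $1/k$ fraction of the same $|Z_n|$ glued elements.
Hence two of them clash, a contradiction.
\end{proof}

\section{The `light' case}\label{light}
The aim of this section is the following lemma, from which we then deduce Theorem~\ref{main}.

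\begin{lem}\label{light-lemma}
If $H$ is light and any two self-copies clash, then there is a bad host.
\end{lem}

We assume the hypotheses of this lemma until it is proved.

\subsection{Separating the root from the self-copies}
Let $X$ be a finite set of vertices.
By Lemma~\ref{kernel} some component of $H-X$ includes a self-copy.
As any two self-copies clash, there is only one such component, which we call $C(X)$.
We abbreviate $C(B_n)$ to $C_n$.
The following is immediate.

\begin{rem}\label{component}
A connected subgraph of $H-X$ that includes a self-copy lies in $C(X)$.
In particular $C(X')\sub C(X)$ whenever $X\sub X'$, and $g(C(g^{-1}(X)))\sub C(X)$ for every embedding $g$ of $H$ in~$H$.\qed
\end{rem}

Let $\kappa(n)$ be the least size of a set $S$ with $C(S)\cap B_n=\emptyset$.
The function $\kappa$ is positive and nondecreasing.
If $C(S)$ avoids $B_n$, then $C(S\cup N(S))$ avoids $B_{n+1}$, and hence
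\begin{equation}\label{growth}
\kappa(n+1)\le(\Delta+1)\,\kappa(n).
\end{equation}

Lightness enters only through Lemma~\ref{kernel} and the next lemma.
It provides self-copies that are much more weakly linked to infinity than $H$ itself.

\begin{lem}\label{thin}
The function $\kappa$ is unbounded.
For every $m\in\N$ there is an embedding $g$ of $H$ in $H$ such that for infinitely many $n$ there is a set $T$ with
\[
|T|<\kappa(n-m)\qquad\text{and}\qquad g(C(T))\cap B_n=\emptyset.
\]
\end{lem}
\begin{proof}
Choose $S_n$ of size $\kappa(n)$ with $C(S_n)\cap B_n=\emptyset$.
By minimality each vertex of $S_n$ has a neighbour in $C(S_n)$, so $S_n$ avoids $B_{n-1}$.
Thus $(S_n)$ is fleeing, and it does not catch $H$.
Using~\eqref{growth}, we obtain an embedding $g$ such that for infinitely many $n$
\[
|g^{-1}(S_n)|<(\Delta+1)^{-m}\kappa(n)\le\kappa(n-m).
\]
By Remark~\ref{component}, $T=g^{-1}(S_n)$ is as required.
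If $n\ge|g(o)|$ then $T$ is nonempty, so $\kappa(n)>(\Delta+1)^m$.
As $m$ was arbitrary, $\kappa$ is unbounded.
\end{proof}

Next we show that, for $X$ of bounded size, $C(X)$ can be located inside a fixed finite part of~$H$.

\begin{lem}\label{fences}
For all $q,\ell\in\N$ there are disjoint finite connected vertex sets $M_0,\ldots,M_q$, called \emph{fences}, such that for each fence $M$
\begin{itemize}
\item both $M$ and $C(M)$ avoid $B_\ell$, and
\item if $X$ is a set of at most $q$ vertices that avoids $M$, then $M\sub C(X)$.
\end{itemize}
\end{lem}
\begin{proof}
Choose $n\ge\ell$ with $\kappa(n)>q$.
For each $p\ge n$ the finite set $N(C_{p+1})$ lies in $C_p$, so it extends to a finite connected set $M\sub C_p$.
Then $C(M)\sub C_{p+1}$.
Taking $q+1$ rapidly increasing values of $p$ gives disjoint sets with the first property.

Let $X$ be as in the second property.
Since $|X|<\kappa(n)$, the component $C(X)$ meets $B_n$.
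It also meets $C(M)$, as both include $C(X\cup M)$.
A path in $C(X)$ from $B_n$ to $C(M)$ has to meet $M$, so $M\sub C(X)$.
\end{proof}

\subsection{Directions and headings}
A host $\Gamma$ is \emph{partial} if only finitely many vertices have been identified.
A \emph{core} of $\Gamma$ is a set $F=B_m^1\cup\dots\cup B_m^N$ such that all identifications are between vertices $v^i$ with $|v|\le m$ and $i\le N$.

Let $\varphi\colon H\to\Gamma$ be an embedding with $\varphi(o)\in F$.
The image of $C(\varphi^{-1}(F))$ is connected, avoids $F$ and includes a copy of $H$.
So it lies in $C_m^i$ for some $i\le N$.
We call $i$ the \emph{direction} of $\varphi$.
It does not change if the core is enlarged.

Given $\Gamma$ and $F$, we fix the following data:
\begin{itemize}
\item an embedding $g$ as in Lemma~\ref{thin} for this $m$;
\item fences $M_0,\ldots,M_q$ as in Lemma~\ref{fences} for $q=|F|$ and $\ell=|g(o)|$;
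\item a number $r$ such that all fences lie in $B_r$.
\end{itemize}
Let $\varphi$ be an embedding of $H[B_r]$ in $\Gamma$ with $\varphi(o)\in F$.
Some fence avoids $\varphi^{-1}(F)$, and we call the first one that does the \emph{fence of $\varphi$}.
Its image lies in a single track, whose index is the \emph{heading} of $\varphi$.

Further identifications at distance more than $r$ from $F$ do not change the ball of radius $r$ about $F$.
So headings are also defined, by restriction to $B_r$, for embeddings in any host obtained from $\Gamma$ in this way.
Lemma~\ref{fences} gives:

\begin{rem}\label{heading}
For an embedding $\varphi\colon H\to\Gamma$ with $\varphi(o)\in F$, heading and direction agree.\qed
\end{rem}

\subsection{One-way gates}

\begin{lem}\label{gate}
Let $\Gamma$, $F$ and the data be as above, and let $H_j$ and $H_i$ be tracks from different layers with $j<i\le N$.
Let $P$ be a finite set containing all vertices within distance $r$ of $F$.
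Then there are $\sigma\ge r$ and a partial host $\Gamma'$, obtained from $\Gamma$ by identifying vertices of $H_i-P$ with vertices of $H_j-P$, such that the following hold for embeddings that map $o$ into $F$.
\begin{enumerate}[\rm(a)]
\item The images of any two embeddings of $H[B_\sigma]$ in $\Gamma'$ with headings in $\{i,j\}$ clash.
\item The direction of any embedding of $H$ in $\Gamma'$ is at most its heading.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $a\ge m$ so large that $g(C_a)\sub C_m$ and that $C_a^i$ and $g(C_a)^j$ avoid $P$.
Let $\Gamma^\infty$ be the locally finite graph obtained from $\Gamma$ by identifying $y^i$ with $g(y)^j$ for all $y\in C_a$.
In $\Gamma^\infty$ the graph $C_a^i$ is a subgraph of $H_j$.

Let $\varphi\colon H\to\Gamma^\infty$ be an embedding with $\varphi(o)\in F$ and heading $i$ or $j$.
Its fence lies in $C(\varphi^{-1}(F))$, so this component is mapped into $H_i\cup H_j$.
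Hence $\varphi(H)$ includes a copy of $H$ in $(H_i\cup H_j)-(F\cup B_a^i)$.
Each component of this graph is either a subgraph of $H_j$, or a component of $H_i-B_a^i$ other than $C_a^i$.
Those of the second kind include no copy of $H$.
So $\varphi(H)$ includes a self-copy of $H_j$, and therefore the images of any two such embeddings clash.

By the Infinity Lemma there is $\sigma\ge r$ for which the analogue of (a) holds in $\Gamma^\infty$.
Let $Y$ be the finite set of those $y\in C_a$ for which $y^i$ is within distance $\sigma$ of $F$ in $\Gamma^\infty$.
Obtain $\Gamma'$ from $\Gamma$ by identifying $y^i$ with $g(y)^j$ for $y\in Y$ only.
The natural homomorphism $\Gamma'\to\Gamma^\infty$ is injective on the ball of radius $\sigma$ about $F$, which proves~(a).

For (b), let $\psi\colon H\to\Gamma'$ be an embedding with $\psi(o)\in F$ and with fence $M$.
The component $C(\psi^{-1}(F))$ includes $M$ and a self-copy.
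So it is mapped either into $K=C_m^i\cup C_m^j$, or into $C_m^k$ for some $k\notin\{i,j\}$.
In the second case heading and direction are both $k$, and in the first they both lie in $\{i,j\}$.
Thus we only need to refute the assumption that $\psi$ has heading $j$ and direction $i$.

Define a height function on $K$ by $\eta(v^j)=|v|$ and $\eta(v^i)=|g(v)|$.
This is consistent with the identifications, and it changes by at most $1$ along each edge of $K$.
We claim that
\begin{equation}\label{height}
\eta(\psi(x))\le|x|+m\qquad\text{for all }x\in C(M)\text{ with }\psi(x)\in K.
\end{equation}
Take a shortest path from $o$ to $x$.
Let $y$ be its last vertex that is mapped into $F$, and let $y'$ be the next one.
The path from $y'$ to $x$ is mapped into $K$, so
\[
\eta(\psi(x))\le\eta(\psi(y'))+|x|-|y|-1.
\]
The vertex $\psi(y')$ is $v^j$ or $v^i$ for some $v$ with $|v|=m+1$.
In the first case its height is $m+1$, and~\eqref{height} follows.
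In the second case its height is at most $|g(o)|+m+1$, so it suffices to show that $|y|\ge|g(o)|$.

Suppose not.
Our path meets $M$, because $x\in C(M)$ and $o\notin C(M)$.
It does so after $y$, because $M$ avoids $B_{|g(o)|}$.
The image of its segment from $y'$ to $M$ then leads from $H_i$ to $H_j$, avoids $F$ and stays within distance $r$ of $F$.
This is impossible, since none of the new identifications involves $P$.
So~\eqref{height} holds.

Now take $n$ and $T$ as in Lemma~\ref{thin}.
Since $|g(v)|\le|g(o)|+|v|$, every vertex $v$ of $C(T)$ satisfies $|v|>n-|g(o)|$.
So if $n$ is large enough, then $C(T)^i$ lies in $K$, contains no identified vertex, and is a component of $\Gamma'-T^i$.
Put $U=\psi^{-1}(T^i)$.
The image of $C(U)$ is connected and avoids $T^i$.
It meets $C(T)^i$, as we see by computing the direction of $\psi$ with a core that includes $T^i$.
Hence
\[
\psi(C(U))\sub C(T)^i.
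\]
In particular $C(U)$ avoids $M$, whose image lies in $H_j$.
So $C(U)\sub C(M)$ by Remark~\ref{component}.

As $|U|\le|T|<\kappa(n-m)$, there is a vertex $x\in C(U)$ with $|x|\le n-m$.
By~\eqref{height} its image has height at most $n$.
But $g(C(T))$ avoids $B_n$, so all vertices of $C(T)^i$ have height greater than $n$.
This contradiction proves~(b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{light-lemma}]
List the pairs $j<i$ of indices of tracks from different layers as $(j_s,i_s)_{s\in\N}$, with each pair occurring infinitely often.
We construct partial hosts $\Gamma_s$ with increasing cores $F_s$ that exhaust all tracks, where $F_s$ meets the first $i_s$ tracks.
We start with the disjoint union of the tracks.

Given $\Gamma_s$ and $F_s$, fix data as above with a radius $r_s$, chosen at least as large as the earlier radii.
Let $\rho_s$ be given by Remark~\ref{compact} for $\Gamma_s$, $F_s$ and $r_s$.
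Apply Lemma~\ref{gate} to $(j_s,i_s)$, with $P$ the ball of radius $\rho_s$ about $F_s$, to obtain $\sigma_s$ and $\Gamma_{s+1}$.
Choose the core $F_{s+1}$ so that it includes the ball of radius $\max(\rho_s,\sigma_s)$ about $F_s$ in $\Gamma_{s+1}$.

Let $\Gamma^*$ be the host obtained by making all these identifications.
The ball of radius $\rho_s$ about $F_s$ is the same in $\Gamma^*$ as in $\Gamma_s$, and the ball of radius $\sigma_s$ is the same as in $\Gamma_{s+1}$.

Let $\varphi\colon H\to\Gamma^*$ be an embedding.
For all large $s$ we have $\varphi(o)\in F_s$, so $\varphi$ has a heading $h_s(\varphi)$ with respect to the data of step $s$.
By the choice of $\rho_{s+1}$ there is an embedding $\psi\colon H\to\Gamma_{s+1}$ that agrees with $\varphi$ on $B_{r_{s+1}}$.
By Remark~\ref{heading} its direction is $h_{s+1}(\psi)$.
So Lemma~\ref{gate}(b) gives
\[
h_{s+1}(\varphi)=h_{s+1}(\psi)\le h_s(\psi)=h_s(\varphi).
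\]
Thus $h_s(\varphi)$ is eventually constant, with value $h(\varphi)$ say.

Suppose that $h(\varphi)$ and $h(\varphi')$ are equal, or index tracks from different layers.
Then both lie in $\{j_s,i_s\}$ for infinitely many $s$, so $\varphi(H)$ and $\varphi'(H)$ clash by Lemma~\ref{gate}(a).
Therefore $h$ maps any family of pairwise non-clashing copies injectively into a single layer, and the family is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $H$ has two self-copies that do not clash, we are done by Lemma~\ref{trivial}.
Otherwise there is a bad host, by Lemma~\ref{heavy-lemma} if $H$ is heavy and by Lemma~\ref{light-lemma} if it is light.
\end{proof}

\section{Regular graphs}\label{regular}
For regular graphs, counting degrees can take the place of local connectivity.
In this section $H$ is $d$-regular with $d\ge3$.
If $d=3$ we also assume that $H$ has no subgraph $K_4^-$, the graph obtained from $K_4$ by deleting an edge.

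\begin{lem}\label{edge}
Let $Z$ and $X$ be finite sets of vertices and let $D$ be an infinite component of $H-Z$.
Then $D-X$ has an edge $xy$ such that all components of $D-\{x,y\}$ are infinite, and one of them includes $D\cap X$ and a neighbour of~$x$.
\end{lem}
\begin{proof}
Enlarge $X$ so that it includes $N(Z)$ and $D\cap X$ is nonempty and connected.
Let $R=r_0r_1\ldots$ be a ray in $D$ such that $r_k$ has distance $k$ from $D\cap X$ in $D$.
As $R$ is induced, $r_3$ has a neighbour $x\notin R$.
The vertex $x$ has at most three neighbours on $R$, and if it has three then they are consecutive and we obtain a $K_4^-$.
So $x$ has a neighbour $y\notin R$.
Both $x$ and $y$ lie in $D-X$, and $(D\cap X)\cup R$ lies in one component of $D-\{x,y\}$.

We are done unless $D-\{x,y\}$ has a finite component $K$.
In that case $K$ has an edge, since $d\ge3$, and $D-K$ is connected.
We use a standard argument with a normal spanning tree.
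Contract $D-K$ to a vertex, take a normal spanning tree rooted there, and let $x'$ be a vertex of greatest height with parent $y'$.
Then $x',y'\in K$.
Every other child of $y'$ is a leaf and has a neighbour below $y'$.
So $D-\{x',y'\}$ is connected, and the edge $x'y'$ is as required.
\end{proof}

\begin{theo}\label{reg}
Such a graph $H$ is neither ubiquitous nor edge-ubiquitous.
\end{theo}
\begin{proof}
Enumerate the pairs $(u,u')$ of vertices of tracks from different layers.
We glue one pair of edges at a time, and keep a finite set of \emph{reserved} vertices that will never be glued.
We maintain that deleting the glued vertices from a track leaves only infinite components.

Skip the pair $(u,u')$ if $u$ or $u'$ is already glued.
Otherwise apply Lemma~\ref{edge} in the track of $u$.
Here $Z$ is the set of glued vertices, $D$ is the component containing $u$, and $X$ consists of $u$ and the reserved vertices.
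We obtain an edge $xy$, and a path in $D-\{x,y\}$ from $u$ to a neighbour of $x$.
Do the same for $u'$ to obtain $x'y'$ and a second path.
Identify $x$ with $x'$ and $y$ with $y'$.
Reserve both paths and all other neighbours of the two new glued vertices.

In the resulting host, glued vertices have degree $2d-1$ and all others have degree $d$.
A copy of $H$ that contains an unglued vertex contains all edges at that vertex.
Suppose that two copies contain unglued vertices $u$ and $u'$ from different layers, one each.
Following the reserved paths, we see that both contain the corresponding vertex $x$.
Each has $d$ edges at $x$, so they share an edge.

Now consider a family of at least two edge-disjoint copies.
Each has unglued vertices, and by the above all these lie in one layer.
Since the glued edges form an induced matching, each copy is then included in that layer, and so in one track.
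By regularity it is the whole track.
Hence the family is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transitive}]
The double ray is ubiquitous~\cite{halin70} and edge-ubiquitous~\cite{BCP}.
Any other graph as in the statement is regular of degree at least $3$.
If a connected cubic vertex-transitive graph includes a $K_4^-$, then each vertex lies in two triangles, which forces the graph to be $K_4$.
So Theorem~\ref{reg} applies.
\end{proof}

\section{Outlook and open problems}
One might hope that the double ray is exceptional only because it has too few vertices of degree at least $3$.
The following example shows otherwise.
It also shows that Theorem~\ref{reg} fails without regularity, even for a graph with only four vertices of degree other than~$3$.

Let $T$ be obtained from the star $K_{1,4}$ by making one of its leaves the root of an infinite binary tree.
We root $T$ at its only vertex of degree $4$.
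Every self-copy of $T$ contains all four edges at this vertex.

\begin{lem}
The tree $T$ is ubiquitous and edge-ubiquitous.
\end{lem}
\begin{proof}
Call a graph \emph{rich} if no finite set of elements meets all its copies of $T$.
We show that a rich graph has infinitely many pairwise non-clashing copies.
If we can always delete the elements of some copy and keep the graph rich, we find them greedily.
So assume that $G$ is rich, but that deleting the elements of a copy $A$ destroys richness.

Then for each finite set of elements there is a copy $A'$ that avoids it and clashes with $A$.
Let this set include all elements meeting a large ball of $A$ about its root.
A component of $A\cap A'$ containing a common element lies outside that ball.
It has no vertex of degree $4$, so it is not all of $A'$.
Hence $A'$ has an edge $zw\notin E(A)$ with $z$ in that component.
We thus find infinitely many pairwise non-clashing edges $z_nw_n\notin E(A)$, where the $z_n$ are distinct vertices of degree $3$ in $A$.

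Choose a child of $z_n$ whose branch $A_n$ in $A$ does not contain $w_n$.
Together with $z_nw_n$ and the three edges of $A$ at $z_n$, this branch forms a copy $T_n$ of $T$.
We can make the $A_n$ disjoint.
Indeed, by Ramsey's Theorem we may assume that the $z_n$ are pairwise incomparable in $A$, in which case there is nothing to do, or that they lie on an upward ray $Q$.
In the second case take the branch at $z_n$ that avoids $Q$.
If this contains $w_n$, exchange the roles of $z_n$ and $w_n$, and take a branch at $w_n$ instead.

Each $T_n$ has four elements outside $A_n$, and no element plays this role for infinitely many $n$.
So for fixed $n$ and large $k$, the copies $T_n$ and $T_k$ can clash only if one of the four extra elements of $T_k$ lies in $A_n$.
This happens for at most four values of $n$.
Hence no infinitely many $T_n$ clash pairwise, and Ramsey's Theorem gives the desired family.
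\end{proof}

Lemma~\ref{light-lemma} holds for all connected graphs of bounded degree, so we have the following restriction on further examples of this kind.

\begin{cor}
If a connected graph of bounded degree is infinite and ubiquitous but does not include two disjoint copies of itself, then it is heavy and not locally $2$-connected.\qed
\end{cor}

The bound on the degrees was used in Lemma~\ref{sparse} and in~\eqref{growth}, and local connectivity only in Lemma~\ref{straight}.
I do not know whether either hypothesis can be weakened as follows.

\begin{problem}
Is an infinite $2$-connected locally finite graph ubiquitous only if it includes two disjoint copies of itself?
\end{problem}

A small test case with cutvertices is the following.

\begin{problem}
Let $H$ be obtained from a ray by adding, for each edge, a new vertex adjacent to both its ends. Is $H$ ubiquitous?
\end{problem}

\end{document}
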